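\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Hilbert cubes in the squares, without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietmann and Elsholtz proved that a Hilbert cube
$a_0+\{0,a_1\}+\cdots+\{0,a_d\}$ of squares not exceeding $N$ has dimension
$d\le 7\log\log N$ when $N$ is large. We give a short self-contained proof,
which yields $d\le 5\log\log N+12$ for every $N\ge 3$. The larger sieve, the
character sums and the estimates on primes behind the known proof are replaced
by one observation: a large sumset of squares would produce a determinant of
square roots that is a non-zero integer of absolute value less than $1$.
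\end{abstract}
\maketitle

\section{Introduction}

\subsection{The result on squares, discussion of methods}
Given an integer $a_0$ and non-zero integers $a_1,\ldots,a_d$, with
repetitions allowed, the set
\[
  H(a_0;a_1,\ldots,a_d)=a_0+\{0,a_1\}+\cdots+\{0,a_d\}
\]
is called a Hilbert cube of dimension $d$. We keep the empty sum also when
$a_0=0$, and we count $0$ as a member of the set $S_2=\{n^2:n\in\Z\}$ of
squares. Arithmetic progressions are always non-constant, and logarithms are
natural.

The question whether $S_2$ contains cubes of arbitrarily large dimension goes
back to Brown, Erd\H{o}s and Freedman \cite{BEF}. The Bombieri--Lang
conjecture predicts that it does not, see Cilleruelo and Granville \cite{CG}.
A recent account of the problem is given by Bremner, Elsholtz and Ulas
\cite{BEU}. For cubes of squares up to $N$, Hegyv\'ari and S\'ark\"ozy
\cite{HS} obtained $d=O((\log N)^{1/3})$, and Csikv\'ari \cite{Csikvari}
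obtained $d=O(\log\log N)$ in the case $a_0=0$. For general $a_0$, Dietmann
and Elsholtz proved first $d=O((\log\log N)^2)$ in \cite{DE12}, and then
$d\le 7\log\log N$ for large $N$ in \cite{DE15}. The purpose of this note is
to give a simpler proof of the last result.

\begin{theorem}[Cubes of squares]\label{thm:squares}
Let $N\ge3$, let $a_0$ be an integer, and let $a_1,\ldots,a_d$ be non-zero
integers, not necessarily distinct. If
$H(a_0;a_1,\ldots,a_d)\subset S_2\cap[0,N]$, then
\[
  d\le 5\log\log N+12.
\]
In particular, $d\le 7\log\log N$ as soon as $\log\log N\ge 6$.
\end{theorem}

In \cite{DE15} the empty sum is omitted when $a_0=0$. Putting it back only
adds the square $0$, so that Theorem \ref{thm:squares} covers this case too.

The plan of Dietmann and Elsholtz, which we retain, is to write the cube as a
sum $C+D$ of two cubes of half the dimension. Both are exponentially large in
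$d$, because four squares never form an arithmetic progression. It remains to
show that $C$ and $D$ cannot both be large, and this is where the analytic
number theory enters. They quote the bound $\min(|C|,|D|)\le 8\log N$, for
large $N$, of Gyarmati \cite[Theorem 9]{Gyarmati}. That bound rests on a
double character sum estimate modulo each prime, on Gallagher's larger sieve
\cite{Gallagher}, and on estimates for sums over primes. The general framework
of Croot, Mao and Yip \cite[Theorem 1.1]{CMY} likewise takes a sumset bound as
an input.

Our contribution is a direct proof of such a bound, in which no primes occur.

\begin{proposition}[Sumsets of squares]\label{prop:sumset}
Let $N\ge1$, and let $C,D$ be non-empty sets of integers with
$C+D\subset S_2\cap[0,N]$. Then
\[
  \min(|C|,|D|)\le 6\log N+3.
\]
\end{proposition}

The matrix $(\sqrt{u+v})_{u\in C,\,v\in D}$ has integer entries. By Rolle's
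theorem a suitable $n\times n$ minor is non-zero, and by the binomial series
its absolute value is at most $(2n\sqrt N)^n\,2^{-n(n-1)/2}$. This forces
$n=O(\log N)$.

Playing the integrality of a determinant against a Taylor expansion is the
principle of the method of Bombieri and Pila \cite{BP} and of Laurent's
interpolation determinants \cite{Laurent}. We do not know of an earlier
application to sumsets or cubes in the squares. The three lemmas below are
known, and are credited where they appear. We prove all of them, so that
nothing is assumed beyond first-year calculus, linear algebra and the
parametrisation of Pythagorean triples.

\begin{remark}
The gain from $7$ to $5$ is owed to Korsky's form \cite{Korsky} of the growth
estimate, Lemma \ref{growth} below. We have not tried to optimise the
constant. It could be halved by using, in place of Proposition
\ref{prop:sumset}, the harder bound for unbalanced sumsets of Elsholtz and
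Wurzinger \cite{EW}.
\end{remark}

\subsection{An application to higher powers}
Gyarmati's bound for sumsets of $k$-th powers has the shape $O_k(\log N)$. The
determinant argument applies to these as well, and its constant decreases as
$k$ grows.

\begin{proposition}[Sumsets of $k$-th powers]\label{prop:powers}
Let $k\ge2$ and $N\ge1$, and let $C,D$ be non-empty sets of integers such that
$C+D$ consists of $k$-th powers in $[0,N]$. Then
$\min(|C|,|D|)\le \frac{12}{k}\log N+3$.
\end{proposition}

\section{Proofs of Propositions \ref{prop:sumset} and \ref{prop:powers}}

The non-vanishing of the determinant comes from a standard relative of
Descartes' rule of signs, compare Jain \cite{Jain}.

\begin{lemma}\label{zeros}
Let $\alpha\in\R\setminus\Z$, let $y_1,\ldots,y_n$ be distinct real numbers,
and let $\lambda_1,\ldots,\lambda_n$ be real numbers, not all zero. Then
$F(x)=\sum_{j=1}^n\lambda_j(x-y_j)^\alpha$ has at most $n-1$ zeros with
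$x>\max_j y_j$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\alpha$ at once. If $\lambda_j=0$ for all
$j<n$, which includes the case $n=1$, then $F$ has no zeros. Otherwise the sum
on the right of
\[
  \frac{d}{dx}\,\frac{F(x)}{(x-y_n)^{\alpha}}
  =\frac{\alpha}{(x-y_n)^{\alpha+1}}
   \sum_{j=1}^{n-1}\lambda_j(y_j-y_n)(x-y_j)^{\alpha-1}
\]
has at most $n-2$ zeros by induction. By Rolle's theorem, $F$ has at most
$n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sumset}]
Let $n=\lfloor\frac12\min(|C|,|D|)\rfloor$. We may assume that $n\ge1$. Choose
$u_1<\cdots<u_{2n}$ in $C$ and $v_1<\cdots<v_{2n}$ in $D$. The numbers
$u_i+v_{2n}$ are distinct positive squares, so $2n\le\sqrt N$. By symmetry we
may assume that $v_n-v_1\le u_n-u_1$. For $1\le i,j\le n$ put
\[
  x_i=u_{n+i}+v_n,\qquad y_j=v_n-v_j.
\]
As $u_1+v_1\ge0$, we have
\begin{equation}\label{half}
  0\le 2y_j\le (u_n-u_1)+(v_n-v_1)\le u_n+v_n<x_i\le N.
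\end{equation}
Each $x_i-y_j=u_{n+i}+v_j$ is a square, so
\[
  \Delta=\det\bigl(\sqrt{x_i-y_j}\,\bigr)_{1\le i,j\le n}
\]
is an integer. A non-trivial linear relation between the columns would give a
function $\sum_j\lambda_j\sqrt{x-y_j}$ with the $n$ zeros $x_1,\ldots,x_n$,
contrary to Lemma \ref{zeros}. Hence $|\Delta|\ge1$.

For an upper bound, write $\sqrt{1-t}=\sum_{r\ge0}b_rt^r$ for $0\le t<1$. Here
$b_0=1$ and all other $b_r$ are negative, so letting $t\to1$ shows that
$\sum_r|b_r|=2$. Expanding each row of $\Delta$ into this series gives
\[
  \Delta=\sqrt{x_1\cdots x_n}\sum_{r_1,\ldots,r_n\ge0}
  b_{r_1}\cdots b_{r_n}\det\bigl((y_j/x_i)^{r_i}\bigr)_{1\le i,j\le n},
\]
where $0^0=1$. If two of the $r_i$ are equal, then the determinant on the
right has two proportional rows and vanishes. Otherwise
$r_1+\cdots+r_n\ge n(n-1)/2$, and by \eqref{half} each of its $n!\le n^n$
terms has absolute value at most $2^{-n(n-1)/2}$. Therefore
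\[
  1\le|\Delta|\le N^{n/2}\,2^n\,n^n\,2^{-n(n-1)/2}.
\]
Taking $n$-th roots, we find
\begin{equation}\label{final}
  2^{(n-1)/2}\le 2n\sqrt N\le N.
\end{equation}
Thus $n\le3\log N+1$, and $\min(|C|,|D|)\le 2n+1\le 6\log N+3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:powers}]
Replace all square roots above by $k$-th roots. Lemma \ref{zeros} applies with
$\alpha=1/k$, and the coefficients of $(1-t)^{1/k}$ after the first are again
negative. Now \eqref{final} reads $2^{(n-1)/2}\le 2nN^{1/k}\le N^{2/k}$,
whence $n\le\frac6k\log N+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:squares}}

The next lemma and its proof are due to Korsky \cite[Lemma 5.1 and its
corollary]{Korsky}. It sharpens the growth lemma of \cite{DE15}, which has the
base $k/(k-1)$ and builds on work of Schoen \cite{Schoen}.

\begin{lemma}[Exponential growth]\label{growth}
Let $k\ge3$. A Hilbert cube of dimension $d$ with no arithmetic progression of
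length $k$ has at least $\bigl(\frac{k-1}{k-2}\bigr)^d$ elements.
\end{lemma}

\begin{proof}
The cube arises from $\{a_0\}$ by $d$ steps $B\mapsto B\cup(B+h)$ with
$h\ne0$. At such a step, cut $B$ into maximal runs
$b,b+h,\ldots,b+(\ell-1)h$. The next term $b+\ell h$ of a run lies in
$(B+h)\setminus B$, and different runs have different next terms. A run and
its next term form a progression inside the cube, so $\ell\le k-2$. Hence the
step adds at least $|B|/(k-2)$ elements.
\end{proof}

The last ingredient is classical, see \cite[pp.~440 and 635]{Dickson}. After
the two opening identities, the descent follows van der Poorten \cite{vdP}.

\begin{lemma}[Fermat, Euler]\label{Fermat}
The set $S_2$ contains no arithmetic progression of length $4$.
\end{lemma}

\begin{proof}
Suppose that $0\le r<s<t<u$ and that $r^2,s^2,t^2,u^2$ is a progression with
difference $y$. With $x=ru+st>0$ we have
\begin{align*}
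  (rt+su)^2-x^2&=(s^2-r^2)(u^2-t^2)=y^2,\\
  (rs+tu)^2-x^2&=(t^2-r^2)(u^2-s^2)=4y^2.
\end{align*}
So there are pairs $(x,y)$ of positive integers for which $x^2+y^2$ and
$x^2+4y^2$ are both squares. Take such a pair with $xy$ minimal. Then
$\gcd(x,y)=1$, and $x$ is odd, since otherwise $(y,x/2)$ would be a smaller
pair. Thus $(x,y)$ and $(x,2y)$ are the legs of primitive Pythagorean
triangles, and
\[
  x=|m^2-n^2|=|4p^2-q^2|,\qquad y=2mn=2pq
\]
for positive integers $m,n,p,q$ with $m$ even, $n$ and $q$ odd, and
$\gcd(m,n)=1$. The numbers $m^2-n^2$ and $4p^2-q^2$ are both
$\equiv-1\bmod4$, so they are equal. Write $m/p=q/n=b/c$ in lowest terms, say
$m=ab$, $p=ac$, $q=eb$, $n=ec$. Then $m^2+q^2=4p^2+n^2$ becomes
$b^2(e^2+a^2)=c^2(e^2+4a^2)$, so that
\[
  e^2+a^2=gc^2,\qquad e^2+4a^2=gb^2
\]
for a positive integer $g$. This $g$ divides $3a^2$ and $3e^2$, and
$\gcd(a,e)=1$, so $g$ divides $3$. A sum of two coprime squares is not
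divisible by $3$, whence $g=1$. Therefore $(e,a)$ is another pair of the same
kind, with $ea\le mn<xy$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Let $m=\lfloor d/2\rfloor$. The given cube is $C+D$, where
\[
  C=H(a_0;a_1,\ldots,a_m),\qquad D=H(0;a_{m+1},\ldots,a_d).
\]
Both $C$ and $a_0+D$ consist of squares, so by Lemma \ref{Fermat} neither $C$
nor $D$ contains a progression of length $4$. Lemma \ref{growth} with $k=4$
and Proposition \ref{prop:sumset} give
\[
  (3/2)^m\le\min(|C|,|D|)\le6\log N+3\le 9\log N.
\]
Since $\log(3/2)>2/5$ and $5\log 9<11$, we conclude that
\[
  d\le 2m+1\le 5\log(9\log N)+1\le 5\log\log N+12. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
E.~Bombieri, J.~Pila,
The number of integral points on arcs and ovals.
Duke Math. J. 59 (1989), 337--357.

\bibitem{BEU}
A.~Bremner, C.~Elsholtz, M.~Ulas,
There are infinitely many Hilbert cubes of dimension 3 in the set of squares.
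arXiv:2604.05459 (2026).

\bibitem{BEF}
T.C.~Brown, P.~Erd\H{o}s, A.R.~Freedman,
Quasi-progressions and descending waves.
J. Combin. Theory Ser. A 53 (1990), 81--95.

\bibitem{CG}
J.~Cilleruelo, A.~Granville,
Lattice points on circles, squares in arithmetic progressions and sumsets of
squares. In: Additive Combinatorics, CRM Proc. Lecture Notes 43 (2007),
241--262.

\bibitem{CMY}
E.~Croot, J.~Mao, C.H.~Yip,
Hilbert cubes in sets with arithmetic properties.
arXiv:2603.14654 (2026).

\bibitem{Csikvari}
P.~Csikv\'ari,
Subset sums avoiding quadratic nonresidues.
Acta Arith. 135 (2008), 91--98.

\bibitem{Dickson}
L.E.~Dickson,
History of the theory of numbers, Vol.~II.
Chelsea, New York, 1966.

\bibitem{DE12}
R.~Dietmann, C.~Elsholtz,
Hilbert cubes in progression-free sets and in the set of squares.
Israel J. Math. 192 (2012), 59--66.

\bibitem{DE15}
R.~Dietmann, C.~Elsholtz,
Hilbert cubes in arithmetic sets.
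Rev. Mat. Iberoam. 31 (2015), 1477--1498.

\bibitem{EW}
C.~Elsholtz, L.~Wurzinger,
Sumsets in the set of squares.
Q. J. Math. 75 (2024), 1243--1254.

\bibitem{Gallagher}
P.X.~Gallagher,
A larger sieve.
Acta Arith. 18 (1971), 77--81.

\bibitem{Gyarmati}
K.~Gyarmati,
On a problem of Diophantus.
Acta Arith. 97 (2001), 53--65.

\bibitem{HS}
N.~Hegyv\'ari, A.~S\'ark\"ozy,
On Hilbert cubes in certain sets.
Ramanujan J. 3 (1999), 303--314.

\bibitem{Jain}
T.~Jain,
Hadamard powers of some positive matrices.
Linear Algebra Appl. 528 (2017), 147--158.

\bibitem{Korsky}
S.~Korsky,
Arithmetic progression-free subset-sum sets.
arXiv:2606.24139 (2026).

\bibitem{Laurent}
M.~Laurent,
Linear forms in two logarithms and interpolation determinants.
Acta Arith. 66 (1994), 181--199.

\bibitem{vdP}
A.~van der Poorten,
Fermat's four squares theorem.
arXiv:0712.3850 (2007).

\bibitem{Schoen}
T.~Schoen,
Arithmetic progressions in sums of subsets of sparse sets.
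Acta Arith. 147 (2011), 283--289.

\end{thebibliography}
\end{document}
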